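\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Higher order Tracy-Widom distributions and the Painlev\'e II hierarchy without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Its, and Krasovsky expressed the higher order Tracy-Widom distributions through a pole-free solution of the Painlev\'e II hierarchy. We give a short proof of their formula, including the existence and the asymptotics of that solution, and of their large gap expansion. Everything is derived from one scalar Marchenko equation by means of Cauchy's theorem and Wronskian identities. No parametrices or special functions are needed, and two of the error terms are improved.
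\end{abstract}

\section{Introduction}

In a unitary invariant ensemble of Hermitian matrices with an analytic potential, the limiting density of eigenvalues vanishes at its right endpoint with an exponent $2k+\frac12$, $k=0,1,\dots$. For $k=0$, the largest eigenvalue is described by the Fredholm determinant of the Airy kernel, which Tracy and Widom \cite{TW} evaluated in terms of Painlev\'e II. For $k\ge1$, the Airy kernel gives way to a kernel $K^{(k)}$ connected with the Painlev\'e I hierarchy, see \cite{BB,CV2,DDL}. To define it, fix real numbers $t_0,\dots,t_{2k-1}$, put
\[
\theta(\zeta)=\frac{2}{4k+3}\zeta^{\frac{4k+3}{2}}-2\sum_{j=0}^{2k-1}\frac{(-1)^jt_j}{2j+1}\zeta^{\frac{2j+1}{2}},
\]
and consider the following Riemann-Hilbert (RH) problem. All powers and logarithms are principal, and $\sigma_3=\smat100{-1}$.

\subsubsection*{RH problem for $\Phi$}
\begin{itemize}
\item[(a)] $\Phi$ is a $2\times2$ matrix, analytic off $\R$ and the two rays $e^{\pm i\pi/(4k+3)}\R^-$, all oriented from left to right.
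\item[(b)] $\Phi_+=\Phi_-J$, where $J=\smat1101$ on $\R^+$, $J=\smat01{-1}0$ on $\R^-$, and $J=\smat1011$ on the two other rays.
\item[(c)] $\Phi(\zeta)=\zeta^{-\sigma_3/4}\frac1{\sqrt2}\smat11{-1}1e^{-\pi i\sigma_3/4}\bigl(I+\bigO(\zeta^{-1/2})\bigr)e^{-\theta(\zeta)\sigma_3}$ as $\zeta\to\infty$.
\item[(d)] $\Phi$ is bounded near $0$.
\end{itemize}
Let $\Phi$ be any solution; solutions exist by \cite{CV1,C}. Let $(\Phi_1,\Phi_2)^T$ be the entire continuation of its first column from the sectors adjacent to $\R^+$. Then
\[
K^{(k)}(\zeta,\zeta')=\frac{\Phi_1(\zeta)\Phi_2(\zeta')-\Phi_1(\zeta')\Phi_2(\zeta)}{-2\pi i(\zeta-\zeta')},
\]
and $K^{(k)}_s$ denotes the operator with this kernel on $L^2(s,\infty)$.

\medskip

Claeys, Its, and Krasovsky \cite{CIK} expressed $\det(I-K_s^{(k)})$ in terms of the Painlev\'e II hierarchy and found its behavior as $s\to-\infty$. Their proof uses the theory of integrable operators \cite{IIKS,DIZ}, the isomonodromy theory of the hierarchy, and a vanishing lemma from \cite{CKV}. Its main part consists of three Deift-Zhou steepest descent analyses, with Bessel, Hankel, and Airy parametrices. Akemann and Atkin \cite{AA} later derived an equivalent Painlev\'e XXXIV formula from a scaling ansatz for orthogonal polynomials, referring to \cite{CIK} for the boundary conditions. The constant in the large gap expansion was found in \cite{DLXYZ}, again by steepest descent.

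The proof below takes no result from these papers. Its tools are the Fredholm alternative, Hilbert's inequality, and the theorems of Cauchy, Liouville, and Jensen.

\subsection{Statement of results}

Throughout, $n=2k+1$. Define $b_0,\dots,b_n$ by
\begin{equation}\label{bj}
\theta(\zeta+s)=\sum_{j=0}^nb_j(s)\zeta^{j+\frac12}+\bigO(\zeta^{-1/2}),\qquad\zeta\to\infty,
\end{equation}
that is,
\[
b_j(s)=\frac{\Gamma(n+\frac12)s^{n-j}}{\Gamma(j+\frac32)(n-j)!}-\sum_{\ell=j}^{n-2}(-1)^\ell t_\ell\frac{\Gamma(\ell+\frac12)s^{\ell-j}}{\Gamma(j+\frac32)(\ell-j)!}.
\]

\subsubsection{Large gap asymptotics}

For $s<0$ put $a_j(s)=(-1)^{j+1}|s|^{j-n}b_j(s)$. Each $a_j$ has a positive limit as $s\to-\infty$.

\begin{theorem}\label{thm:gap}
As $s\to-\infty$,
\[
\frac{d}{ds}\ln\det(I-K_s^{(k)})=\frac14a_0(s)^2|s|^{4k+2}+\frac{3a_1(s)}{16a_0(s)|s|}+\bigO(|s|^{-4k-4}).
\]
\end{theorem}

This is \cite[Theorem 1.5]{CIK}, where the error term is $\bigO(|s|^{-(4k+5)/2})$.

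\subsubsection{The Painlev\'e II hierarchy}

Let $D=d/dx$, and define the Lenard polynomials by $\LL_0=\frac12$ and
\[
D\LL_{j+1}[f]=(D^3+4fD+2f')\LL_j[f],\qquad\LL_{j+1}[0]=0.
\]
Given real $\tau_1,\dots,\tau_{n-1}$ and $\tau_n=1$, the $n$-th equation of the hierarchy with parameter $\alpha=\frac12$ is
\begin{equation}\label{PII}
\sum_{j=1}^n\tau_j(D+2q)\LL_j[q'-q^2]=xq-\frac12.
\end{equation}
Put
\begin{equation}\label{P}
P(w)=-xw+\sum_{j=1}^n\frac{\tau_j}{4j+2}(2w)^{2j+1}.
\end{equation}
The solution of \eqref{PII} with Stokes multipliers $s_1=s_{2n+1}=-i$, $s_2=\dots=s_{2n}=0$ is the function $q=2i\Psi_{\infty,12}$ attached to the following problem \cite[Section 4.3]{CIK}.

\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi(\lambda)$ is analytic off the four rays $\pm e^{\pm i\pi/(4n+2)}\R^+$, oriented away from $0$.
\item[(b)] $\Psi_+=\Psi_-\smat10{-i}1$ on the two upper rays, and $\Psi_+=\Psi_-\smat1{-i}01$ on the two lower rays.
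\item[(c)] $\Psi(\lambda)=\bigl(I+\Psi_\infty\lambda^{-1}+\bigO(\lambda^{-2})\bigr)e^{-P(-i\lambda)\sigma_3}$ as $\lambda\to\infty$.
\item[(d)] As $\lambda\to0$ in the upper sector, the first column is $\bigO(|\lambda|^{1/2})$ and the second is $\bigO(|\lambda|^{-1/2})$. The same holds for the continuation of $\Psi$ from there to the two adjacent sectors. In the lower sector the two bounds are interchanged.
\end{itemize}

For large negative $x$, let $\omega=\omega(x)$ be the largest real root of
\begin{equation}\label{omega}
\sum_{j=1}^n\binom{2j}{j}\tau_j(-\omega)^j=x.
\end{equation}
Then $\omega\sim(n!^2|x|/(2n)!)^{1/n}$ and $\omega'=\bigO(\omega/|x|)$.

\begin{theorem}\label{thm:q}
For $n$ odd and all real $x,\tau_1,\dots,\tau_{n-1}$, the RH problem for $\Psi$ has a unique solution. The function $q=2i\Psi_{\infty,12}$ is a real solution of \eqref{PII} without poles on $\R$, and
\begin{align}
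q(x)&=\frac1{2x}+\bigO(x^{-4}),&&x\to+\infty,\label{q+}\\
q(x)&=\sqrt{\omega(x)}+\bigO(|x|^{-1}),&&x\to-\infty.\label{q-}
\end{align}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.8]{CIK}, with two differences. First, the error in \eqref{q+} is given there as $\bigO(x^{-(4n+1)/(2n)})$. Second, \eqref{q-} is printed there with $(n!^2|x|/(2n)!)^{1/(2n)}$ in place of $\sqrt\omega$. These quantities coincide if $\tau_1=\dots=\tau_{n-1}=0$. Otherwise they differ by a term of exact order $|x|^{(2j+1)/(2n)-1}$, where $j<n$ is the largest index with $\tau_j\ne0$, so the printed formula needs this correction. The analysis in \cite[Section 4.6]{CIK} does lead to \eqref{q-}: the quantity $\zeta_0|x|^{1/(2n)}$ obtained there equals $\sqrt\omega$.
\end{remark}

\subsubsection{Painlev\'e expression for the Fredholm determinants}

Let $c=4^{-\frac{4k+1}{4k+3}}$ and
\begin{equation}\label{xtau}
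x(s)=-c^{-1/2}b_0(s),\qquad\tau_j(s)=(2j+1)4^{-j}c^{-j-\frac12}b_j(s),\quad j=1,\dots,n.
\end{equation}
The value of $c$ ensures that $\tau_n(s)=1$. The main result of \cite{CIK}, Theorem 1.12 there, reads as follows.

\begin{theorem}\label{thm:TW}
For all $k\ge0$ and all real $s,t_0,\dots,t_{2k-1}$,
\[
\frac d{ds}\ln\det(I-K_s^{(k)})=Q\bigl(x(s);\tau_1(s),\dots,\tau_{2k}(s)\bigr).
\]
Here, for fixed $\tau_1,\dots,\tau_{2k}$ and with $q$ as in Theorem \ref{thm:q},
\begin{align*}
Q(x)&=\int_{-\infty}^xu(\xi)^2d\xi,\\
u(x)&=2^{-\frac{4k+1}{4k+3}}\exp\left\{-\int_2^{\infty}\Bigl(q(\xi)-\frac1{2\xi}\Bigr)d\xi+\int_2^xq(\xi)d\xi\right\}.
\end{align*}
\end{theorem}

\subsubsection*{Outline for the rest of the paper}

In Section \ref{sec:int} we solve a scalar integral equation, which attaches two functions $\varphi,\psi$ to an odd polynomial, and we prove one uniform bound for it. Their Wronskians give \eqref{PII} in Section \ref{sec:PII}, and Cauchy's formula gives the resolvent of $K_s^{(k)}$ in Section \ref{sec:det}. In Sections \ref{sec:as} and \ref{sec:gap}, all three asymptotic results follow by inserting the uniform bound into exact identities. The least obvious case is $x\to-\infty$. There, crude bounds on $\varphi$ and $\psi$ suffice, because the leading term of their Wronskian drops out of a contour integral. This is what replaces the Airy parametrices.

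Several ingredients are classical. Linear integral equations for Painlev\'e II go back to \cite{AS,FA}. Lemma \ref{lem:solv} is a scalar form of the vanishing lemma method \cite{FZ}. The expansion of $G$ in Section \ref{sec:PII} is that of Gelfand and Dikii \cite{GD}, and \eqref{string} is the Painlev\'e XXXIV form of the hierarchy \cite{CJP,AA}. Section \ref{sec:det} runs the resolvent formula of \cite{IIKS,DIZ} backwards. The polynomial $g$ in Section \ref{sec:as} is the $g$-function of \cite{CIK}, see also \cite{C}. Sharpening a crude bound by an exact identity is familiar from the loop equation method \cite{J}.

\section{A scalar integral equation}\label{sec:int}

The letters $C,\delta$ denote positive constants. We use Cauchy's theorem in the following form. Let $Z$ be analytic off $\R$, with continuous boundary values apart from finitely many logarithmic singularities, and let $Z_+-Z_-=-i\nu$. Then
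\begin{equation}\label{Cauchy}
Z(z)=\frac1{2\pi}\int_\R\frac{\nu(y)\,dy}{z-y}\quad\text{if }Z=\bigO(|z|^{-1/2}),\qquad\int_\R\nu=0\quad\text{if }Z=\bigO(|z|^{-3/2}),
\end{equation}
where the bounds refer to $z\to\infty$. By Hilbert's inequality we mean the boundedness of the kernel $(t+t')^{-1}$ on $L^2(0,\infty)$.

\subsection{The functions $\varphi$ and $\psi$}

In this section $P$ is any real odd polynomial, of degree $2m+1$ say, whose leading coefficient has the sign $(-1)^{m+1}$. We call such polynomials \emph{admissible}. Fix $0<\beta<\pi/(4m+1)$. Let $\gamma$ be the union of the rays $\arg w=\pm(\frac\pi2-\beta)$, oriented away from $0$, and let
\[
\Lambda_\pm=\{w:\tfrac\pi2-\beta<\pm\arg w\le\tfrac\pi2\}.
\]
If $m=0$, we also require $\beta<\pi/2$. For large $w$ in $\overline{\Lambda_\pm}$ we have $\Re P(w)\le-\delta\Re w$. Thus $e^{2P}$ is bounded in $\Lambda_\pm$ and decays exponentially on $\gamma$. The function
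\[
F(t)=\frac1{2\pi}\int_\gamma e^{2P(y)-ty}dy,\qquad t\ge0,
\]
is real and independent of $\beta$. Since $e^{2P(y)}=1+\bigO(|y|)$ on $\gamma$,
\begin{equation}\label{F}
F(t)=\frac1{\pi(1+t)}+\bigO\bigl((1+t)^{-2}\bigr).
\end{equation}
Let $H$ be the operator with kernel $F(t+t')$ on the real space $L^2(0,\infty)$. For $\eta\in\{0,1\}$ consider the Marchenko equation
\begin{equation}\label{March}
\kappa+H\kappa=-\eta F.
\end{equation}
Given a solution, put $h(w)=\eta+\int_0^\infty e^{-wt}\kappa(t)dt$ for $\Re w>0$. Then $|h(w)-\eta|\le C(\Re w)^{-1/2}$, and the Laplace transform of \eqref{March} is
\begin{equation}\label{h}
h(w)=\eta-\frac1{2\pi}\int_\gamma\frac{e^{2P(y)}h(y)}{y+w}dy.
\end{equation}
This formula extends $h$ to $\C\setminus(-\gamma)$ and shows that
\begin{equation}\label{hexp}
h(w)=\bigO(|w|^{-1/2})\quad(w\to0),\qquad h(w)\sim\eta+\sum_{j\ge1}h_jw^{-j}\quad(w\to\infty).
\end{equation}
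Both statements are uniform in $\arg w$: if $-w$ is near $\gamma$, first turn the rays slightly away from $-w$.

For $z\in\C\setminus(-\infty,0]$ and $w=z^{1/2}$, define
\[
\psi(z)=w^{-1/2}e^{P(w)}h(w),\qquad\varphi_0(z)=w^{-1/2}e^{-P(w)}h(-w),
\]
and let $\varphi=\varphi_0\pm i\psi$ if $w\in\Lambda_\pm$, and $\varphi=\varphi_0$ otherwise. By \eqref{hexp}, as $z\to\infty$,
\begin{equation}\label{asym}
\psi=\frac{e^{P}}{w^{1/2}}\bigl(\eta+\bigO(w^{-1})\bigr),\qquad
\varphi=\frac{e^{-P}}{w^{1/2}}\bigl(\eta+i\eta e^{2P}(\mathbf 1_{\Lambda_+}-\mathbf 1_{\Lambda_-})+\bigO(w^{-1})\bigr).
\end{equation}

\begin{lemma}\label{lem:ent}
The functions $\varphi$ and $\psi+\frac1{2\pi}\varphi\ln z$ are entire, and $\varphi$ is real on $\R$. In particular, $\psi_+-\psi_-=-i\varphi$ on $(-\infty,0)$.
\end{lemma}

\begin{proof}
Plemelj's formula applied to \eqref{h} gives
\begin{equation}\label{jump}
\varphi_{0,+}=\varphi_{0,-}-i\psi,\qquad w\in\gamma,
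\end{equation}
so $\varphi$ has no jump there. On $z<0$ we have $w_-=-w_+$, hence $\varphi_{0,\pm}=\mp i\psi_\mp$ and $\varphi_+=\varphi_-=i(\psi_+-\psi_-)$. Both functions in the statement are therefore analytic in $\C\setminus\{0\}$. By \eqref{hexp} they are $o(1/z)$ at $0$, so this singularity is removable. Reality follows from $h(\bar w)=\overline{h(w)}$.
\end{proof}

\subsection{Solvability}

\begin{lemma}\label{lem:solv}
The operator $I+H$ is invertible.
\end{lemma}

\begin{proof}
The kernel $(1+t+t')^{-1}=\int_0^\infty e^{-r}e^{-rt}e^{-rt'}dr$ defines a bounded nonnegative operator. By \eqref{F}, $H$ differs from $1/\pi$ times this operator by a Hilbert-Schmidt operator. So it suffices to show that \eqref{March} with $\eta=0$ forces $\kappa=0$.

In that case $\varphi\psi=\bigO(|z|^{-3/2})$, and \eqref{Cauchy} gives $\int_{-\infty}^0\varphi^2=0$. Hence $\varphi\equiv0$ and $\psi$ is entire, with $\ln|\psi(z)|\le\Re P(z^{1/2})+C$ for large $z$. The mean of $\Re z^{m+1/2}$ over $|z|=r$ is $(-1)^mr^{m+1/2}/(\pi(m+\frac12))$. Since $P$ is admissible, the mean of $\ln|\psi|$ over $|z|=r$ tends to $-\infty$. By Jensen's formula $\psi\equiv0$, and so $\kappa=0$.
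\end{proof}

From now on $\eta=1$. Then $\varphi\psi=\bigO(|z|^{-1/2})$, and \eqref{Cauchy} gives
\begin{equation}\label{Stieltjes}
\varphi(z)\psi(z)=\frac1{2\pi}\int_{-\infty}^0\frac{\varphi(y)^2}{z-y}dy.
\end{equation}
The right side is positive and decreasing for $z>0$. So $\varphi$ has no positive zero. Moreover $\varphi(0)\ne0$, since otherwise $\varphi\psi\to0$ as $z\to0$. As $\varphi(z)>0$ for large $z$, we conclude that
\begin{equation}\label{pos}
\varphi(0)>0.
\end{equation}
We also record a scaling rule, obtained by substituting $\kappa(t/\rho)/\rho$ in \eqref{March}. For $\rho>0$, replacing $P(w)$ by $P(\rho w)$ replaces $h(w)$, $\varphi(z)$, $\psi(z)$ by $h(\rho w)$, $\rho^{1/2}\varphi(\rho^2z)$, $\rho^{1/2}\psi(\rho^2z)$.

\subsection{A uniform bound}

\begin{lemma}\label{lem:unif}
Let $\ell\in\{0,1\}$, and consider a family $P(w)=Np(w/\rho)$ with $N\to\infty$ and $\rho=\rho_N>0$. Suppose that the $p=p_N$ are real odd polynomials of degree $2n+1$, divisible by $w^{2\ell+1}$, and converging to a polynomial $p_\infty$ of the same degree such that the polynomial $-r^{-2\ell}p_\infty'(ir)$ is positive on $\R$. Put $\mu=N^{1/(2\ell+1)}/\rho$. For every sufficiently small $\beta$, and for large $N$, the following hold.
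\begin{itemize}
\item[\rm(i)] $|h(w)-1|\le C/|\mu w|$ in each closed sector disjoint from $-\gamma\setminus\{0\}$, and $\int_0^\infty|h(-v)-1|^2dv\le C/\mu$.
\item[\rm(ii)] If $\ell=0$, then $\partial_x^jh_1=\bigO(x^{-1-j})$ for each $j\ge0$. Here $x=-P'(0)$, and the other coefficients of $P$ are held fixed in the differentiation.
\end{itemize}
\end{lemma}

\begin{proof}
For large $N$ we have
\[
-p'(ir)\ge\delta r^{2\ell}(1+|r|)^{2n-2\ell},\qquad|wp''(w)|\le C|w|^{2\ell}(1+|w|)^{2n-2\ell}.
\]
So for small $\beta$, $\Re p'(w)\le-\delta|w|^{2\ell}$ in $\Lambda_\pm$, with a smaller $\delta$. Integrating horizontally from the imaginary axis, where $\Re p=0$, gives $\Re p(w)\le-\delta|w|^{2\ell+1}$ on $\gamma$, with yet another $\delta$.

By the scaling rule we may assume $\mu=1$. Then $P$ obeys the same bound on $\gamma$, and it converges to the lowest term $P_0$ of $p_\infty$, which is an admissible monomial. Hence $e^{2P}\to e^{2P_0}$ uniformly on $\gamma$.

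By Hilbert's inequality, the Laplace transform $\kappa\mapsto\hat\kappa$ is bounded from $L^2(0,\infty)$ to $L^2(\gamma)$. Moreover
\[
\langle H\kappa_1,\kappa_2\rangle=\frac1{2\pi}\int_\gamma e^{2P}\hat\kappa_1\hat\kappa_2\,dy.
\]
Thus $H$ converges in norm to the operator attached to $P_0$, and by Lemma \ref{lem:solv} the inverses $(I+H)^{-1}$ are uniformly bounded. Since $|F(t)|\le C/(1+t)$ uniformly, $\kappa$ is bounded in $L^2$, and $e^{2P}h$ is bounded in $L^1(\gamma)$ and in $L^2(\gamma)$. Now (i) follows from \eqref{h}, the estimate $|y+w|\ge\delta(|y|+|w|)$, and Hilbert's inequality.

If $\ell=0$, then $x/\mu$ has a positive limit, so in (ii) we may again take $\mu=1$. Each $x$-derivative multiplies $e^{2P}$ by $-2w$. Hence all $x$-derivatives of $H$ and $F$ are uniformly bounded in norm. The same then holds for $\kappa$ and for $h_1=-\frac1{2\pi}\int_\gamma e^{2P}h\,dy$.
\end{proof}

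\section{A solution to the Painlev\'e II hierarchy}\label{sec:PII}

Let $P$ be given by \eqref{P}. It is admissible because $n$ is odd. The operator $H$ and the function $F$ depend smoothly on $x$, hence so do $h,\varphi,\psi$. By \eqref{h}, the expansion \eqref{hexp} at infinity may be differentiated in $x$ and $w$. Put
\begin{equation}\label{defU}
V(x)=-2\,\partial_xh_1,\qquad U(x)=\frac{\varphi(0)}{2\sqrt\pi},\qquad q(x)=\frac{U'(x)}{U(x)}.
\end{equation}
By \eqref{pos}, $U>0$, so $q$ is real and smooth on $\R$. We show that $q$ solves \eqref{PII} and equals $2i\Psi_{\infty,12}$.

\subsection{Wronskian identities}

The logarithms from Lemma \ref{lem:ent} cancel in all the Wronskians below. To evaluate these at infinity we may replace $\varphi$ by $\varphi_0$.

The function $\varphi_x\psi-\varphi\psi_x$ is entire and tends to $2$ at infinity, so
\begin{equation}\label{W}
\varphi_x\psi-\varphi\psi_x=2.
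\end{equation}
It follows that $\varphi_{xx}/\varphi$ and $\psi_{xx}/\psi$ both equal the entire function $\frac12(\varphi_x\psi_{xx}-\varphi_{xx}\psi_x)$. At infinity $\psi_{xx}/\psi=z+V+\bigO(w^{-1})$. Therefore
\begin{equation}\label{Schr}
\varphi_{xx}=(z+V)\varphi,\qquad\psi_{xx}=(z+V)\psi,\qquad V=U''/U=q'+q^2.
\end{equation}

Next let $G=h(w)h(-w)=w\varphi_0\psi\sim1+\sum_{j\ge1}G_jz^{-j}$. By \eqref{W} and \eqref{Schr},
\[
2GG_{xx}-G_x^2-4(z+V)G^2=-4z.
\]
This determines $G_j$ recursively as a differential polynomial in $V$ of weight $2j$, where $V^{(i)}$ has weight $i+2$. Differentiating the identity gives $G_{xxx}=4(z+V)G_x+2V'G$, which is the Lenard recursion. Hence $G_j=2\cdot4^{-j}\LL_j[-V]$, and in particular $G_1=-V/2$.

Finally let $R=\varphi\psi_z-\varphi_z\psi$. By Lemma \ref{lem:ent}, its only singularity is a simple pole at $0$, with residue $-\varphi(0)^2/(2\pi)=-2U^2$. At infinity,
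\begin{equation}\label{Rinf}
R=z^{-1}P'(w)G+\bigO(z^{-2}),\qquad P'(w)=\sum_{j=0}^n\tau_j(4z)^j,
\end{equation}
where $\tau_0=-x$. Liouville's theorem now gives
\begin{equation}\label{R}
R=2\sum_{i=0}^n4^iS_iz^{i-1},\qquad S_i=\sum_{j=i}^n\tau_j\LL_{j-i}[-V].
\end{equation}
Comparing the two expressions for the residue, we obtain
\begin{equation}\label{string}
U^2=\frac x2-\sum_{j=1}^n\tau_j\LL_j[-V].
\end{equation}

\subsection{The differential equation}

Write $E_j[q]=(D+2q)\LL_j[q'-q^2]$. We recall why $E_j[-q]=-E_j[q]$. This is clear for $E_0=q$. For $f=q'-q^2$ one has $D^3+4fD+2f'=(D-2q)D(D+2q)$. So the differential polynomial $Y_j=DE_j-\LL_{j+1}[f]$ satisfies $DY_j=2qDE_j$, and $E_{j+1}=D^2E_j-2qY_j$. If $E_j$ is odd in $q$, then $Y_j$ is even and $E_{j+1}$ is odd.

Now apply $D-2q$ to \eqref{string}. The left side is annihilated, and $(D-2q)\LL_j[-V]=E_j[-q]=-E_j[q]$. The result is \eqref{PII}.

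\subsection{The Stokes multipliers}

Take $\beta=\pi/(4n+2)$, put $d(w)=(h_x(w)-qh(w))/(2w)$, and define
\[
\Psi(iw)=\mat{(h-d)(-w)}{d(w)}{d(-w)}{(h-d)(w)}e^{-P(w)\sigma_3},\qquad w\notin\gamma\cup(-\gamma).
\]
Conditions (a) and (c) hold, and $d(w)=-q/(2w)+\bigO(w^{-2})$ gives $2i\Psi_{\infty,12}=q$. For $\Re w>0$ the definition is equivalent to
\[
\mat11{-1}1\Psi(iw)=w^{\sigma_3/2}\mat{\varphi_0}{\psi}{q\varphi_0-\varphi_{0,x}}{q\psi-\psi_x}.
\]
So \eqref{jump} gives (b) on the upper rays. In the upper sector $\varphi_0=\varphi$. As $z\to0$ we have $q\varphi-\varphi_x=\bigO(z)$ by \eqref{defU}, and hence $q\psi-\psi_x=\bigO(1)$ by Lemma \ref{lem:ent}. These bounds persist under continuation of $\ln z$, which gives the first part of (d). The rest of (b) and (d) follows because $\lambda\mapsto-\lambda$ interchanges both the rows and the columns of $\Psi$.

If $\wt\Psi$ is any solution, then $\wt\Psi\operatorname{adj}\Psi$ has no jumps, is bounded at $0$ by (d), and tends to $I$. So it equals $I$, which proves uniqueness. Of Theorem \ref{thm:q}, only \eqref{q+} and \eqref{q-} remain.

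\section{The Fredholm determinant in terms of $\varphi$}\label{sec:det}

Define
\begin{equation}\label{defQ}
\QQ(x)=\frac1{4\pi}\bigl(\varphi\varphi_{xz}-\varphi_x\varphi_z\bigr)\Big|_{z=0}.
\end{equation}
By \eqref{Schr}, $\QQ'=U^2$. We will prove that, with the parameters \eqref{xtau},
\begin{equation}\label{detQ}
\frac d{ds}\ln\det(I-K_s^{(k)})=c\,\QQ\bigl(x(s);\tau_1(s),\dots,\tau_{2k}(s)\bigr).
\end{equation}
Let $\mathcal E$ be the space of entire functions that are $\bigO(|\zeta|^{-3/4}|e^{-\theta(\zeta)}|)$ at infinity.

\begin{lemma}\label{lem:rep}
Let $b\le+\infty$. Let $M$ be analytic off $\R\cap(-\infty,b]$, with $\det M=1$, an entire first column, and at most a logarithmic singularity at $b$. Suppose that $M_+=M_-\smat1101$ on $(-\infty,b)$, and that $Me^{\theta\sigma_3}=\bigO(|\zeta|^{1/4})$ at infinity. Then the symmetric kernel
\[
K_M(\zeta,\zeta')=\frac{M_{11}(\zeta')M_{21}(\zeta)-M_{21}(\zeta')M_{11}(\zeta)}{2\pi i(\zeta-\zeta')}
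\]
belongs to $\mathcal E$ in each variable, and $\int_{-\infty}^bf(y)K_M(y,\zeta')dy=f(\zeta')$ for all $f\in\mathcal E$.
\end{lemma}

\begin{proof}
The first claim is immediate. For nonreal $\zeta'$, let
\[
Z(\zeta)=f(\zeta)\bigl(M_{11}(\zeta')M_{22}(\zeta)-M_{21}(\zeta')M_{12}(\zeta)\bigr).
\]
Then $Z=\bigO(|\zeta|^{-1/2})$ and $Z(\zeta')=f(\zeta')$, and the jump of $Z$ at $y<b$ is $2\pi i(y-\zeta')f(y)K_M(y,\zeta')$. Apply \eqref{Cauchy} at $\zeta'$. Real $\zeta'$ follow by continuity.
\end{proof}

We use the lemma twice. First, let $M=\Phi\smat10{\pm1}1$ in the sectors just above and just below $\R^-$, respectively, and $M=\Phi$ elsewhere. This matrix satisfies the hypotheses with $b=+\infty$. Indeed, $\det\Phi=1$ by Liouville's theorem, the jump is found by multiplying the matrices in (b), and $e^{2\theta}$ is bounded in the two sectors. Its kernel is $K=K^{(k)}$.

Second, take the parameters \eqref{xtau} and put $z=c(\zeta-s)$. By \eqref{bj}, $P(z^{1/2})=\theta(\zeta)+\bigO(\zeta^{-1/2})$. So by Lemma \ref{lem:ent}, \eqref{hexp}, and \eqref{W}, the matrix
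\[
M(\zeta)=\frac1{\sqrt2}\mat{\varphi(z)}{\psi(z)}{-\varphi_x(z)}{-\psi_x(z)}e^{-\pi i\sigma_3/4}
\]
satisfies the hypotheses with $b=s$. Its kernel $\widehat K$ has $\widehat K(s,s)=c\,\QQ$.

Each of the two kernels reproduces the other:
\[
\widehat K(\zeta,\zeta')=\int_{-\infty}^\infty\widehat K(\zeta,y)K(y,\zeta')dy,\qquad
K(\zeta,\zeta')=\int_{-\infty}^s\widehat K(\zeta,y)K(y,\zeta')dy.
\]
Subtracting, we get $(I+\widehat K)(I-K)=I$ on $L^2(s,\infty)$, where both kernels are smooth and rapidly decaying. Thus $I-K_s^{(k)}$ is invertible, and $\widehat K$ is its resolvent kernel. Termwise differentiation of the Fredholm series shows, as usual \cite{TW}, that $\frac d{ds}\ln\det(I-K_s^{(k)})$ is the value of the resolvent kernel at $(s,s)$. This proves \eqref{detQ}.

\section{Asymptotics for $q$}\label{sec:as}

In this section $\tau_1,\dots,\tau_{n-1}$ are fixed.

\subsection{Asymptotics at $+\infty$}

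Apply Lemma \ref{lem:unif} with $\ell=0$, $\rho=x^{1/(2n)}$, and $N=x\rho$, so that $-p_\infty'(ir)=1+4^nr^{2n}$. Part (ii) gives $V^{(i)}=\bigO(x^{-2-i})$. Counting weights,
\begin{equation}\label{weights}
D^i\LL_j[-V]=\bigO(x^{-2j-i}).
\end{equation}
By \eqref{string},
\begin{equation}\label{U+}
U^2=\frac x2+\bigO(x^{-2}),\qquad(U^2)'=\frac12+\bigO(x^{-3}).
\end{equation}
Since $q=(U^2)'/(2U^2)$, this proves \eqref{q+}.

\subsection{Asymptotics at $-\infty$}

We compare $\varphi,\psi$ with a pair of the same kind whose cut ends at $-\omega$ instead of $0$.

\subsubsection{The comparison functions}

Let $v=(z+\omega)^{1/2}$, and let $g(v)$ be the odd polynomial such that $g(v)=P(w)+\bigO(v^{-1})$ at infinity. We have
\[
\frac{d}{dv}P(w)=\sum_{j=0}^n4^j\tau_j\,v(v^2-\omega)^{j-\frac12}.
\]
The constant term in the expansion of this function at $v=\infty$ is $\sum_{j=0}^n\binom{2j}j\tau_j(-\omega)^j$, which vanishes by \eqref{omega}. Hence
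\begin{equation}\label{T}
g'(v)=v^2T(z),\qquad T(z)=\frac{P'(w)}{wv}+\bigO(z^{-2}),
\end{equation}
where $T$ is a polynomial of degree $n-1$. As $x\to-\infty$,
\[
\omega^{1-n}T(\omega z)\to T_\infty(z)=4^n\sum_{j=0}^{n-1}\binom{-1/2}{j}z^{n-1-j}.
\]
This limit is positive on $\R$. For $z\le0$ all its terms are nonnegative and the last is positive. For $z>0$, the sum is $z^{n-1}$ times a Taylor polynomial of even degree of $(1+t)^{-1/2}$ at $t=1/z$, and this Taylor polynomial exceeds $(1+t)^{-1/2}$ by the sign of the remainder.

Therefore $g(v)=Np(v/\sqrt\omega)$, with $N=\omega^{n+1/2}$ and $p_\infty'(y)=y^2T_\infty(y^2-1)$, satisfies the hypotheses of Lemma \ref{lem:unif} with $\ell=1$. Let $\wt h$ be the solution of \eqref{h} for $g$. Let $\wt\varphi(z),\wt\psi(z)$ be the corresponding functions of Section \ref{sec:int}, evaluated at $z+\omega$.

\subsubsection{A crude bound}

\begin{lemma}\label{lem:AB}
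Let $A=v^{1/2}e^{g(v)}\varphi(z)$ and $B=v^{1/2}e^{-g(v)}\psi(z)$. As $x\to-\infty$, we have $A=\bigO(1)$ for $z/\omega$ in compact subsets of $\C\setminus(-\infty,-1]$, and $B=\bigO(1)$ for $z/\omega$ in compact subsets of $\C\setminus(-\infty,0]$.
\end{lemma}

\begin{proof}
The scaling rule leaves $A$ and $B$ unchanged, so we may normalize $\omega=1$. Then $\mu=N^{1/3}\to\infty$. Take $\beta$ so small that $|\arg v|\le\frac\pi2-2\beta$ on the compact set in question. There, by Lemma \ref{lem:unif}(i),
\begin{equation}\label{tilde}
\wt\varphi=v^{-1/2}e^{-g}(1+o(1)),\qquad\wt\psi=v^{-1/2}e^{g}(1+o(1)).
\end{equation}
Moreover,
\begin{equation}\label{L2}
\int_{-1}^0\wt\varphi^{\,2}dy=2\int_0^1e^{-2g(v)}\wt h(-v)^2dv\le C,\qquad
\int_{-\infty}^{-1}\frac{\wt\varphi^{\,2}}{|y|}dy=2\pi\wt h(1)\wt h(-1)\le C.
\end{equation}
Here we used $g\ge0$ on $(0,1)$, formula \eqref{Stieltjes} for $\wt\varphi\wt\psi$ at $z=0$, and Lemma \ref{lem:unif}(i).

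Put $f=\varphi-\wt\varphi$ and $\chi=\psi-\wt\psi$. The function $f$ is entire and real on $\R$, and $\chi$ has the jump $-i(f+\wt\varphi\mathbf 1_{(-1,0)})$ on $(-\infty,0)$. For fixed $x$, the leading terms in \eqref{asym} cancel in both differences, because $g(v)=P(w)+\bigO(w^{-1})$. (Where the indicator functions for $v$ and for $w$ disagree, $e^{2P}$ is exponentially small.) So $fe^{P}$ and $\chi e^{-P}$ are $\bigO(|z|^{-3/4})$ at infinity. Applying \eqref{Cauchy} to $f\chi$ gives $\int_{-\infty}^0f^2=-\int_{-1}^0f\wt\varphi$, whence
\[
\|f\|_{L^2(-\infty,0)}\le\|\wt\varphi\|_{L^2(-1,0)}\le C.
\]
Two more applications of \eqref{Cauchy} give
\[
f\wt\psi=\frac1{2\pi}\int_{-\infty}^{-1}\frac{f\wt\varphi}{z-y}dy,\qquad
\wt\varphi\chi=\frac1{2\pi}\int_{-\infty}^0\frac{\wt\varphi\,(f+\wt\varphi\mathbf 1_{(-1,0)})}{z-y}dy.
\]
On the respective compact sets $|z-y|\ge\delta(1+|y|)$. So both integrals are bounded, by \eqref{L2} and the Cauchy-Schwarz inequality. The lemma now follows from \eqref{tilde}.
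\end{proof}

For $|z|\le1$ we have $\Re g(v)\ge\delta N$, since $p_\infty(1)>0$. Also $N/|x|\to\infty$. Hence
\begin{equation}\label{small}
\varphi(z)=\bigO(e^{-|x|})\quad\text{for }|z|\le1,\qquad U=\bigO(e^{-|x|}).
\end{equation}

\subsubsection{From the crude bound to the asymptotics}

By \eqref{Rinf} and \eqref{T},
\[
\frac{R(z)}{T(z)}=1+\frac{\omega-V}{2z}+\bigO(z^{-2}),\qquad z\to\infty.
\]
Choose two fixed loops, one in each open half-plane, which enclose the zeros of $T_\infty$. Let $\Sigma$ be their dilation by $\omega$. For large $|x|$ it encloses all zeros of $T$, and $|T|\ge\delta\omega^{n-1}$ on $\Sigma$ and at $0$. (For $n=1$, $\Sigma$ is empty.) The residue theorem gives
\[
\frac{\omega-V}2=-\frac{2U^2}{T(0)}+\frac1{2\pi i}\oint_\Sigma\frac RT\,dz.
\]
Since $2\,dg/dz=vT$, the definition of $R$ reads
\[
\frac RT=AB+\frac{AB_z-A_zB}{vT}.
\]
The term $AB$ is analytic inside $\Sigma$ and contributes nothing. On $\Sigma$, Lemma \ref{lem:AB} and Cauchy's estimates give $A,B=\bigO(1)$ and $A_z,B_z=\bigO(\omega^{-1})$. As $\Sigma$ has length $\bigO(\omega)$, we obtain with \eqref{small} that
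\begin{equation}\label{V-}
V=\omega+\bigO(\omega^{\frac12-n})=\omega+\bigO(\sqrt\omega/|x|).
\end{equation}

It remains to pass from $V$ to $q$. Near $-\infty$ we have $U''=VU>0$ and $U\to0$, so $U$ is increasing and $U'\to0$. Let $U_0=\exp\int^x\sqrt\omega$. By \eqref{V-} and $\omega'=\bigO(\omega/|x|)$,
\[
(U'U_0-UU_0')'=\bigl(V-\omega-(\sqrt\omega)'\bigr)UU_0=\bigO(UU_0'/|x|).
\]
Integrating from $-\infty$ and using the monotonicity of $U$ gives
\[
UU_0\,|q-\sqrt\omega|\le CUU_0/|x|.
\]
This is \eqref{q-}, and the proof of Theorem \ref{thm:q} is complete.

\subsection{Proof of Theorem \ref{thm:TW}}

Let $|z|\le1$ and $x\to-\infty$. By \eqref{Schr}, \eqref{small}, and \eqref{V-}, both $\varphi$ and $\varphi_{xx}$ are $\bigO(|x|e^{-|x|})$. So is $\varphi_x$, by Taylor's formula on $[x-1,x]$. Cauchy's estimates in \eqref{defQ} then show that $\QQ\to0$. Hence $\QQ(x)=\int_{-\infty}^xU^2$.

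Next, $U(x)=U(2)\exp\int_2^xq$. By \eqref{U+}, $U(x)/\sqrt{x/2}\to1$ as $x\to+\infty$, which means that
\[
U(2)=\exp\left\{-\int_2^\infty\Bigl(q(\xi)-\frac1{2\xi}\Bigr)d\xi\right\}.
\]
Thus $u=\sqrt c\,U$ and $Q=c\,\QQ$, and the theorem follows from \eqref{detQ}. \qed

\section{Large gap asymptotics}\label{sec:gap}

We first express $\QQ$ through $U$ and $V$. Differentiating \eqref{W} in $z$ gives $R_x=2(\varphi_x\psi_z-\varphi_z\psi_x)$, and therefore $\varphi_z=\frac14R_x\varphi-\frac12R\varphi_x$. By \eqref{Schr},
\[
\varphi\varphi_{xz}-\varphi_x\varphi_z=\bigl(\tfrac14R_{xx}-\tfrac12(z+V)R\bigr)\varphi^2-\tfrac12R_x\varphi\varphi_x+\tfrac12R\varphi_x^2.
\]
Insert $R=-2U^2/z+8S_1+\bigO(z)$ from \eqref{R}. The pole contributes $U^2\varphi^2-(U\varphi_x-U'\varphi)^2/z$, which tends to $4\pi U^4$ as $z\to0$. Hence
\begin{equation}\label{Ham}
\QQ=U^4+4S_1(U'^2-VU^2)-4S_1'UU'+2S_1''U^2.
\end{equation}

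Now take the parameters \eqref{xtau} and let $s\to-\infty$. Primes still denote $x$-derivatives at fixed $\tau_j$. We have $P(w)=Np(w/\rho)$ with
\[
N=|s|^{n+\frac12},\qquad\rho=\sqrt{c|s|},\qquad-p'(ir)=\sum_{j=0}^n(2j+1)a_j(s)r^{2j}.
\]
The $a_j$ have positive limits, so Lemma \ref{lem:unif}(ii) applies and \eqref{weights} holds. Put $\varepsilon=|s|^{-2n-1}$. Since $x$ is of exact order $|s|^n$ and $\tau_j=\bigO(|s|^{n-j})$, we have $\tau_j=\bigO(x^{2j+1}\varepsilon^j)$. So \eqref{string} and \eqref{R} give
\[
U^2=\frac x2+\tau_1V+\bigO(x\varepsilon^2)=\frac x2+\bigO(x\varepsilon),\qquad S_1=\frac{\tau_1}2+\bigO(x^3\varepsilon^2),
\]
and each $x$-derivative divides the error terms by $x$. Consequently,
\[
V=\frac{U''}U=-\frac{1+\bigO(\varepsilon)}{4x^2},\qquad U'^2=\frac{1+\bigO(\varepsilon)}{8x},\qquad U^4=\frac{x^2}4-\frac{\tau_1}{4x}+\bigO(x^2\varepsilon^2).
\]
Substitution in \eqref{Ham} yields $\QQ=\frac{x^2}4+\frac{\tau_1}{4x}+\bigO(x^2\varepsilon^2)$. By \eqref{xtau},
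\[
c\,\QQ=\frac{b_0^2}4-\frac{3b_1}{16b_0}+\bigO(|s|^{-2n-2}).
\]
Since $b_0=-a_0|s|^n$ and $b_1=a_1|s|^{n-1}$, Theorem \ref{thm:gap} follows from \eqref{detQ}. \qed

\end{document}
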